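# Threshold and wavelength selection of granular fingers in a radial Hele-Shaw cell

Claude

*Autonomous unpublished manuscript*

*PACS numbers*: 47.54.+r, 45.70.Qj, 45.70.Mg, 47.20.-k

*Key-words*: granular materials, Hele-Shaw, friction, mode selection

Dry grains have no surface tension and, when pushed slowly, no viscosity, yet they form fingers much as liquids do. Couto, Martins and Alves [1] injected steel spheres into a styrofoam monolayer and saw the pattern change gradually from round to fingered as the gap of the cell was narrowed. The fingers appeared after a delay and showed preferred Fourier modes, and the authors suggested that friction replaces viscosity. Pinto et al. [2] reproduced the main patterns in simulations and attributed them to crystallization of the injected grains and plastic deformation of the displaced ones. Fingers also form when gas invades grains [3,4]. Stability theories exist for viscous fluids [5], including the effect of in-plane stresses [6], for yield-stress fluids with and without wall slip [7], and for radially stretched or sliding films [8]. To our knowledge, however, no instability criterion, onset size or wavelength has been derived for grain-grain displacement. Here we obtain all three in a rate-independent model that keeps both interfaces seen in Ref. [1]. We show that the crossover is the finite-size rounding of a sharp threshold, with a width proportional to $N^{-1/4}$ for $N$ injected grains. Below the threshold, every pattern becomes round, however distorted it is initially. Above it, the most amplified mode has a number of fingers proportional to $N^{3/16}$, with an explicit prefactor.

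The injected grains (material 1) enter through a circle $r=r_0$. They fill a region $\Omega_1$ of area $\pi R^2$, inlet included, so that $N\propto R^2$. The displaced grains (material 2) pile up between $\Omega_1$ and a second interface, which encloses a region $\Omega_2\supset\Omega_1$. Outside lies the monolayer, unstressed and at rest. Both moving materials are incompressible, and the first interface moves with them. Let $\rho_0<\rho_2$ be the areal densities of the monolayer and the pile, and put $b^2=\rho_2/(\rho_2-\rho_0)$. By mass conservation, the second interface advances at $b^2$ times the normal velocity of the grains, and $\Omega_2$ has area $\pi b^2R^2$.

As in the theory of rigid-plastic bodies [9], the velocity minimises the dissipated power,

$$
\Phi[\mathbf v]=\int_{\Omega_2,\;r>r_0}\Big[f|\mathbf v|+k\big(\gamma_1^2+\gamma_2^2+d^2|\nabla\omega|^2\big)^{1/2}\Big]\,dA .\tag{1}
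$$

Here $\gamma_1=\dot\varepsilon_{\theta\theta}-\dot\varepsilon_{rr}$ and $\gamma_2=2\dot\varepsilon_{r\theta}$ are the shear rates and $\omega$ is the vorticity. Admissible fields are divergence-free and satisfy $\mathbf v=\mathbf v_0\equiv(q/r)\mathbf e_r$ and $\omega=0$ at the inlet. The coefficient $f$ is the friction force per unit area exerted by the plates, and $k$ is the shear strength of the layer. The length $d$, of the order of a grain diameter, measures the resistance to relative rotation, as in Cosserat plasticity [10]. These coefficients take positive constant values $f_i,k_i,d_i$ in material $i$. This idealises a layer whose load on the plates is set by its weight or by the squeezing of soft grains in the gap. Lengths are measured in units of the larger $d_i$.

The morphology is controlled by $\Delta f=f_2-f_1$, through

$$
S=\frac{\Delta f\,\sqrt{2R}}{\sqrt{f_1k_1}+\sqrt{f_2k_2}},\qquad
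R_c=\frac{\big(\sqrt{f_1k_1}+\sqrt{f_2k_2}\big)^2}{2\,\Delta f^2},\tag{2}
$$

so that $S^2=R/R_c$. There are three regimes.

For $\Delta f<0$ the patterns are round. Let $\delta$ be the fraction of the disc $r<R$ that $\Omega_1$ fails to cover. Along any solution of the full nonlinear model, from any initial shape,

$$
\delta^2\le\frac{8\max(k_1,k_2)\,\ln(bR/r_0)}{|\Delta f|\,R}+O(R^{-3}).\tag{3}
$$

The other two regimes concern small ripples $A\cos n\theta$, treated to first order in $A$. The crossover is the limit $R\to\infty$, $\Delta f\to0$ with $S$ bounded. A ripple placed on the first interface, with $R^{1/4}\ll n\ll R^{1/2}$, then obeys

$$
\frac{d\ln A}{d\ln R}=S-1+o(1),\tag{4}
$$

so that $A\propto R^{-1}e^{2S}$ over any bounded range of $\ln R$. No mode in this band is preferred. For $\Delta f>0$ all of them shrink until $R=R_c$ and grow afterwards. The onset therefore requires $N\propto\Delta f^{-4}$ grains. At fixed $N$, the change from decay to growth is spread over $|\Delta f|\propto N^{-1/4}$.

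For fixed $\Delta f>0$ a mode is selected. As Dias and Miranda did for liquids [11], we compare accumulated amplitudes rather than instantaneous growth rates. Let $G_n(R)$ be the largest factor by which a disturbance of mode $n$ of the two interfaces can have grown when the pattern reaches radius $R$. The disturbance may be introduced at any earlier radius that exceeds a fixed large $R_0$ and also exceeds $n$, so that its wavelength is longer than a grain. Define

$$
S_n=\frac{\Delta f\sqrt{2R}}{\sum_i\big(f_ik_i+4k_i^2d_i^2n^4/R^3\big)^{1/2}},\qquad
J=n^{-2/3}\int_0^\infty(S-S_n)\frac{dR}{R}.\tag{5}
$$

Rescaling $R$ by $n^{4/3}$ shows that $J$ does not depend on $n$. For $R\to\infty$ and $n$ of order $R^{3/8}$,

$$
\ln G_n=2S-\frac{S^2}{4n^2}-Jn^{2/3}+o(R^{1/4}),\tag{6}
$$

which is largest at

$$
n_*=\left(\frac{3R}{4JR_c}\right)^{3/8}.\tag{7}
$$

This peak is global and sharp. For each $\eta>0$, every mode with $|n/n_*-1|>\eta$ is weaker than the strongest by a factor of at least $\exp(C_\eta R^{1/4})$, with $C_\eta>0$. If the length $\ell=(4k_id_i^2/f_i)^{1/3}$ is the same in both materials, the integral in (5) is a beta function, and

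$$
J=\frac{2\,\Gamma(5/6)\,\Gamma(2/3)}{\sqrt\pi}\Big(\frac{\ell}{R_c}\Big)^{1/2},\qquad
n_*\simeq0.73\Big(\frac{R^2}{\ell R_c}\Big)^{3/16}.
$$

In the limit of infinite size, the crossover becomes a sharp threshold:

$$
\lim_{R\to\infty}R^{-1/2}\ln\max_nG_n=
\begin{cases}0,&\Delta f\le0,\\[2pt] 2R_c^{-1/2},&\Delta f>0.\end{cases}\tag{8}
$$

We now derive these results, beginning with the round patterns. Put $R_1=R$, $R_2=bR$ and $M_j=\int_{\Omega_j}r\,dA-2\pi R_j^3/3$. Since $R\dot R=q$, the divergence theorem gives

$$
\dot M_1=\int_{\Omega_1}v_r\,dA-2\pi q(R_1-r_0),\qquad
b^{-2}\dot M_2=\int_{\Omega_2}v_r\,dA-2\pi q(R_2-r_0),
$$

where the velocity integrals exclude the inlet. The minimum principle gives $\int fv_r\,dA\le\Phi[\mathbf v]\le\Phi[\mathbf v_0]$. For $\Delta f<0$, the coefficient $f$ is the sum of $|\Delta f|$ on $\Omega_1$ and $f_2$ on $\Omega_2$. Among regions of given area, the centred disc maximises the integrals of $|\mathbf v_0|=q/r$ and of its shear rate $2q/r^2$. Hence

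$$
|\Delta f|\,\dot M_1+b^{-2}f_2\dot M_2\le4\pi q\max(k_1,k_2)\ln(bR/r_0).\tag{9}
$$

Each $M_j$ equals the integral of $|r-R_j|$ over the set where $\Omega_j$ and the disc $r<R_j$ differ. Thus $M_2\ge0$. Also $M_1\ge\pi\delta^2R^3/4$, because the part of the disc within a distance $x$ of its rim has area at most $2\pi Rx$. Integrating (9) with $q\,dt=R\,dR$ proves (3).

For concentric circles the minimiser is $\mathbf v_0$. Indeed, the integrand of (1) is at least $fv_r+k\gamma_1$, whose angular average is fixed by the flux, and equality holds for $\mathbf v_0$. To perturb this state, put $\tau=\ln R$, $s=\ln(r/R)$ and $\beta=\ln b$, and let a prime denote $d/ds$. Displace the interfaces by $(X_1/R)\cos n\theta$ and $(bX_2/R)\cos n\theta$, and add the velocity

$$
\frac{q}{R^2r}\Big(\psi(s)\cos n\theta\;\mathbf e_r-\frac{\psi'(s)}{n}\sin n\theta\;\mathbf e_\theta\Big),
$$

with $\psi=\psi'=\psi''=0$ at the inlet. Write

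$$
h=\psi''+n^2\psi,\qquad z=\psi''-n^2\psi,\qquad u=\psi^2+\psi'^2/n^2 .
$$

In units of $q/(Rr)^2$, the added field has $\gamma_1=2(\psi-\psi')\cos n\theta$, $\gamma_2=-n^{-1}(h-2\psi')\sin n\theta$ and $\omega=-n^{-1}z\sin n\theta$.

Neither $\mathbf v_0$ nor its shear rate vanishes, so the stationarity condition for (1) can be linearised. The second variation of the integrand is $(fr/q)v_\theta^2+(kr^2/2q)(\gamma_2^2+d^2|\nabla\omega|^2)$. Each displaced interface contributes the jump of $fv_r+k\gamma_1$, evaluated on the test field. With the kinematic conditions, this gives

$$
\begin{gathered}
\frac{dX_1}{d\tau}=\psi(0),\qquad\frac{dX_2}{d\tau}=\psi(\beta),\\
E(\psi,\varphi)=R\big[\Delta f\,X_1\varphi(0)-bf_2X_2\varphi(\beta)\big]+K(X,\varphi)
\end{gathered}\tag{10}
$$

for every admissible $\varphi$. Here $K=2(k_2-k_1)X_1(\varphi-\varphi')|_0-2k_2X_2(\varphi-\varphi')|_\beta$, and $E(\psi,\varphi)$ is the symmetric bilinear form of

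$$
E[\psi]=\int_{\ln(r_0/R)}^{\beta}\frac{k}{2n^2}\Big\{\frac{2fr}{k}\psi'^2+(h-2\psi')^2+\frac{d^2}{r^2}\big[(z'-2z)^2+n^2z^2\big]\Big\}ds .\tag{11}
$$

This form is positive definite, so (10) determines $\psi$. We shall bound it from both sides in terms of

$$
\alpha_i=\Big(\frac{2f_iR}{k_i}\Big)^{1/2},\qquad c_i=\frac{\sqrt8\,d_in^2}{R},\qquad a_i=(\alpha_i^2+c_i^2)^{1/2},\qquad\mu=\min\Big(a,\frac{n^2}{a}\Big).
$$

In this notation $S=2R\Delta f/\sum k_i\alpha_i$ and $S_n=2R\Delta f/\sum k_ia_i$. Indices are dropped when either material may be meant. The symbols $C$, $O$, $\lesssim$ and $\asymp$ involve constants independent of $R$ and $n$. Note that $\mu\le n$, and that $c\lesssim n$ because $n\le R$.

Two elementary estimates will be used repeatedly. Let $I\subset[-\beta,\beta]$ be an interval of length $\gtrsim1/n$. Let $E_I$ be its contribution to $E$, and $\|\cdot\|$ the $L^2$ norm on $I$. From (11),

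$$
\|\psi'\|^2\lesssim n^2E_I/\alpha^2,\qquad\|h\|^2\lesssim n^2E_I,\qquad\|z\|^2\lesssim n^4E_I/c^2 .
$$

The Poincaré and interpolation inequalities on pieces of length $\asymp1/n$ give $n^2\|\psi\|\lesssim n\|\psi'\|+\|h\|$ and $n\|\psi'\|\lesssim n^2\|\psi\|+\|h\|$. Since $2n^2\psi=h-z$, it follows that $\|\psi'\|^2\lesssim n^2E_I/a^2$. Using also $u'=2h\psi'/n^2$, we obtain

$$
\int_Iu\,ds\lesssim\Big(\frac1{a^2}+\frac1{n^2}\Big)E_I,\qquad
\max_{|s|\le\beta}u\lesssim\Big(\frac1a+\frac1{n^2}\Big)E .\tag{12}
$$

In particular,

$$
|K(X,\varphi)|\lesssim n|X|\,(a^{-1}+n^{-2})^{1/2}E[\varphi]^{1/2}.\tag{13}
$$

For large $\mu$, an upper bound on the cost of moving an interface comes from a trial function. On each side of $s=0$, put $x=|s|$ and let $\varphi$ solve

$$
\varphi_{xx}+a_i\varphi_x+n^2\varphi=0,\qquad\varphi(0)=1,\quad\varphi_x(0)=0 .
$$

The two halves join with a continuous second derivative. They decay at a rate $\gtrsim\mu$, so a smooth cut-off before $x=\beta/2$ changes $E$ by a relative amount exponentially small in $\mu$.

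Any solution $g$ of this equation satisfies, for fixed $p$,

$$
\int_0^\infty e^{px}g^2dx=\frac{[g_x(0)+(a-p/2)g(0)]^2+Bg(0)^2}{2(a-p)B},\qquad B=n^2-\frac{ap}2+\frac{p^2}4,\tag{14}
$$

because $e^{px/2}g$ is an oscillator with damping $a-p$ and stiffness $B$. Every term of (11) has this form. Take upper signs outside the first interface and lower signs inside it. The three contributions are then as follows.

- Friction has $p=\pm1$ and gives $k\alpha^2/4a\pm fR/4n^2+O(1+a/\mu^2)$.
- Shear has $p=0$ and gives $k(a\pm2)^2/4a$.
- Rotation has $p=\mp2$, $z(0)=-2n^2$ and $z_x(0)=an^2$. It gives $(kd^2/2R^2)(4n^4/a+an^2)[1+O(1/\mu)]$, which is $kc^2/4a+O(1+an^2/R^2)$.

Their sum over both sides is

$$
E[\varphi]=\frac{k_1a_1+k_2a_2}{2}+\frac{R\Delta f}{4n^2}+O\Big(1+\frac a{\mu^2}+\frac{an^2}{R^2}\Big).\tag{15}
$$

For a lower bound, take a window $I$ of width $w$ on one side of either interface, with $1/\mu\ll w\ll1$. The coefficients of (11) are nearly constant there, and the term $-2\psi'$ is negligible against $\alpha\psi'$. Moreover $h^2+\alpha^2\psi'^2\ge\alpha n^2|u'|$. By (12), the window contains a point where $au=o(E)$. Integrating from the interface to that point gives

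$$
E_I\ge\tfrac12k\alpha\,u-o(E),\tag{16}
$$

where $u$ and $\alpha$ are evaluated at the interface. At the second interface, $\alpha=\sqrt b\,\alpha_2$.

These two bounds settle the crossover. Let $U(X)$ be the minimum of $E[\chi]$ subject to $\chi(0)=X_1$ and $\chi(\beta)=X_2$. For $R^{1/4}\ll n\ll R^{1/2}$ we have $\mu\to\infty$ and $a/\alpha\to1$. Apply (16) to the three windows adjoining the interfaces. Apply also (15) and its one-sided analogue at $s=\beta$. Together they give

$$
U=\tfrac12[1+o(1)]\big[(k_1\alpha_1+k_2\alpha_2)X_1^2+\sqrt b\,k_2\alpha_2X_2^2\big].
$$

A minimiser $\chi$ is $E$-orthogonal to all functions that vanish at $0$ and $\beta$. Testing (10) with minimisers therefore puts the matrix of $U$, acting on $dX/d\tau$, on the left side. By (13), $K$ changes $dX/d\tau$ by only $O(n|X|/\alpha)=o(|X|)$. For bounded $S$, inversion gives

$$
\frac{dX_1}{d\tau}=[S+o(1)]X_1+o(\alpha)X_2,\qquad
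\frac{dX_2}{d\tau}=o(1)X_1-[1+o(1)]\sqrt b\,\alpha_2X_2 .
$$

The strong damping of $X_2$ preserves the inequality $\alpha_2|X_2|\le|X_1|$, which holds initially. Hence $dX_1/d\tau=[S+o(1)]X_1$. Since $A=X_1/R$, this is (4).

We turn to the fingered patterns, with $\Delta f>0$ fixed. Let $R$ be the running radius, $R_f$ the final one, and $S_f=S(R_f)$. Put

$$
H(X)=\Delta f\,X_1^2-bf_2X_2^2 .
$$

To bound $G_n$ from below, let $n\asymp R_f^{3/8}$ and start at $R=n^{6/5}$ with $X_2=0$. From then on $n^{2/3}\lesssim a\lesssim n^{4/3}$, so $\mu$ is large and $a/\mu^2\lesssim1$.

Testing (10) with $\psi$ gives $(R/2)\,dH/d\tau=E[\psi]-K(X,\psi)$. Testing with the trial function and using the Schwarz inequality gives

$$
E[\psi]\ge[R\Delta f+2(k_2-k_1)]^2X_1^2/E[\varphi].
$$

While $H>0$ we have $|X|\lesssim|X_1|$, so (13) and $E[\varphi]\lesssim a$ imply $|K(X,\psi)|\lesssim(n/R)E[\psi]$. Thus $H$ increases and stays positive. Since $\Delta f\,X_1^2\ge H$, Eq. (15) yields

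$$
\frac12\frac{d\ln H}{d\tau}\ge\Big(\frac1{S_n}+\frac1{4n^2}\Big)^{-1}-C\Big(1+\frac na\Big)\ge S_n-\frac{S^2}{4n^2}-C\Big(1+\frac na\Big).\tag{17}
$$

Because $n/a\lesssim\min(nR^{-1/2},R/n)$, the accumulated error for any $n$ is

$$
\int\Big(1+\frac na\Big)d\tau\lesssim\ln R_f+\min(n^{1/3},R_f^{1/4}).\tag{18}
$$

Also $\int S_n\,d\tau=2S_f-Jn^{2/3}+O(n^{3/5})$ and $\int S^2d\tau\le S_f^2$. Integrating (17) shows that $\ln G_n$ is at least the right side of (6).

To bound $G_n$ from above, for every $n$ and either sign of $\Delta f$, define

$$
\Lambda=\sup_\psi\frac{R\,H(\psi(0),\psi(\beta))}{E[\psi]}\ge0 .
$$

At fixed $X$, the ratio $U/R$ cannot increase with $R$. This is because no coefficient of (11) grows faster than $R$, while the admissible set expands as the inlet recedes in $s$. If $\chi$ is the minimiser for the current $X$, then (10), (12) and (13) give

$$
\frac{dU}{d\tau}\le2E(\psi,\chi)+U=2RH+2K(X,\chi)+U\le\Big[2\Lambda+C\Big(1+\frac na\Big)\Big]U .
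$$

The ratio $U/|X|^2$ lies between two fixed powers of $R$, by (12) and by the use of fixed smooth test functions. Therefore

$$
\ln G_n\le\int\Lambda\,d\tau+O\big(\ln R_f+\min(n^{1/3},R_f^{1/4})\big).\tag{19}
$$

For $\Delta f\le0$ we have $\Lambda=0$, which proves the first line of (8). For $\Delta f>0$ we need three bounds:

$$
\Lambda\le S/2\qquad\text{for }R\le\epsilon n^{4/3},\text{ with }\epsilon\text{ a small constant},\tag{20}
$$

$$
\Lambda\le[1+o(1)]\,S_n\qquad\text{for }R\asymp n^{4/3},\tag{21}
$$

$$
\Lambda\le S-(1-\eta)\frac{S^2}{S+4n^2}+C_\eta\qquad\text{for all }n,R\text{ and any fixed }\eta\in(0,1).\tag{22}
$$

The first follows from (12), which gives $\Lambda\lesssim R(a^{-1}+n^{-2})\lesssim R^2/n^2$.

To prove (21), note that here $\alpha\asymp c\asymp a\asymp n^{2/3}$. The norms $\|\psi\|$ and $\|\psi'\|/n$ are $O(E^{1/2}/a)$, whereas $\|h\|/n^2$ is $o(E^{1/2}/a)$. Take a window of width $n^{-1/3}$ on either side of $s=0$. Let $\langle\cdot\rangle$ denote integration over it with a weight that vanishes at both ends and rises linearly to one within a distance $n^{-5/6}$. The slope of this weight is $o(n)$. Integration by parts therefore gives, up to errors $o(n^6E/a^2)$,

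$$
n^6\langle\psi^2\rangle=n^4\langle\psi'^2\rangle,\qquad
n^2\langle z^2\rangle=4n^4\langle\psi'^2\rangle,\qquad
-n^2\langle(z'-2z)\psi'\rangle=2n^4\langle\psi'^2\rangle .
$$

Since $(z'-2z)^2\ge-4n^2(z'-2z)\psi'-4n^4\psi'^2$, the rotation term of (11) is at least $(kc^2/2n^2)\langle\psi'^2\rangle-o(E)$. Where the weight equals one, $\alpha$ may thus be replaced by $a$ in the argument leading to (16). Across the remaining strip next to the interface, $u'=2h\psi'/n^2$ and (12) show that $u$ changes by at most $C(E/a)(an^{-5/6})^{1/2}=o(E/a)$. Adding the two sides gives $E\ge\frac12[1-o(1)](k_1a_1+k_2a_2)\psi(0)^2$, which proves (21).

The bound (22) rests on an exact identity. Let $\hat\alpha(s)=(2fr/k)^{1/2}$, so that $\hat\alpha'=\hat\alpha/2$ in each material, and put

$$
F_\pm=\big(\pm\hat\alpha-\tfrac52\big)n^2u\pm\tfrac12\hat\alpha\psi\psi'-\tfrac14\hat\alpha^2\psi^2 .
$$

Differentiation shows that

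$$
\hat\alpha^2\psi'^2+(h-2\psi')^2=F_\pm'+\Big[h+\big(\tfrac12\mp\hat\alpha\big)\psi'\mp\tfrac14\hat\alpha\psi\Big]^2+\tfrac{15}4\psi'^2+\tfrac3{16}\hat\alpha^2\psi^2 .\tag{23}
$$

The integrand of (11) is therefore at least $kF_\pm'/2n^2$. In the pile, define $T=-k_2F_-/2n^2$ and $y(s)=k_2\hat\alpha/2+f_2r/4n^2$. Then $y(s)\le b\,y(0)$, and

$$
(1-C/\alpha)\,y\psi^2\le T\le(1+C/\alpha)\,y\psi^2+C\alpha\psi'^2/n^2 .
$$

Integrate (23) with the upper sign from the inlet to $0$, and with the lower sign from $0$ to any $s_1\le\beta$. The inner contribution may alternatively be bounded by zero. Keeping the better of the two bounds,

$$
E_{s<s_1}\ge(1-C/\alpha)\max[Y,y(0)]\,\psi(0)^2-T(s_1),\qquad
Y=\frac{k_1\alpha_1+k_2\alpha_2}2+\frac{R\Delta f}{4n^2}.\tag{24}
$$

Since $R\Delta f/Y=S-S^2/(S+4n^2)$, it remains only to control $T(s_1)$. Fix a large constant $L$. We may take $R$ large, because $\Lambda\lesssim R$ by (12).

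Suppose first that $n^2\ge L\alpha$, so that $T\lesssim\alpha u$, and put $\kappa=1/\alpha+\alpha/n^2$. Only functions with $E\le Y\psi(0)^2$ need attention. By (12), some $s_1\in[0,\beta/2]$ has $T\lesssim\kappa E$, and (24) then gives $E_{s>\beta/2}\lesssim\kappa E$. A second use of (12) supplies $s_1\in[\beta/2,\beta]$ with $T\lesssim\kappa^2E$. Now (24) gives

$$
\Lambda\le R\Delta f/Y+C+C\alpha^3/n^4 .
$$

The last term is at most $(C/L)\,S^2/(S+4n^2)$, so (22) holds once $L\ge C/\eta$.

Suppose instead that $n^2\le L\alpha$, so that $y\lesssim LR/n^2$. Since $f_1>0$, we can fix $\nu>0$ with $1+\nu<f_2/\Delta f$. For a small fixed $w$, choose $s_1\in[\beta-w,\beta]$ where $|\psi'|$ is least. There $\alpha\psi'^2/n^2\lesssim E/(\alpha w)$, and

$$
\psi(s_1)^2\le(1+\nu)\psi(\beta)^2+(1+\nu^{-1})\,w\int_{s_1}^\beta\psi'^2ds .
$$

For $w$ small enough, the contribution of this integral to $T(s_1)$ is less than the friction part of $E_{s>s_1}$. By the choice of $\nu$ and by $y(s_1)\le b\,y(0)$, Eq. (24) becomes

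$$
(1+C_\eta/\alpha)\,E\ge\max[Y,y(0)]\,H(\psi(0),\psi(\beta))/\Delta f .
$$

Hence $\Lambda\le R\Delta f/Y+C_\eta$, which completes the proof of (22).

We now insert these bounds in (19) and compare with $\int S\,d\tau=2S_f$.

- For $n\asymp R_f^{3/8}$, use (21) on $n^{4/3}/m\le R\le mn^{4/3}$ and (22) elsewhere. Letting $R_f\to\infty$, and then $m\to\infty$ and $\eta\to0$, gives the upper bound in (6).
- For $n\ll R_f^{3/8}$, Eq. (22) shows that $2S_f-\ln G_n\gtrsim S_f^2/(S_f+4n^2)\gg R_f^{1/4}$.
- For $n\gg R_f^{3/8}$, Eqs. (20) and (22) show that $2S_f-\ln G_n\gtrsim\min(n^{2/3},R_f^{1/2})\gg R_f^{1/4}$.

The strongest mode is therefore of order $R_f^{3/8}$. There (6) holds, and its explicit part has a single strict maximum, at (7). This proves the sharpness of the peak and the second line of (8).

The mechanism behind these formulae is simple. When $f_2>f_1$, a bulge replaces grains that slide with difficulty by grains that slide more easily, and so attracts flow. Feeding the bulge costs both sideways sliding and shear. The resulting resistance is proportional to the geometric mean $(fkR)^{1/2}$ and does not depend on $n$ over a wide band. This differs from viscous fingering under Darcy's law without surface tension, where the growth rate rises linearly with $n$ [5]. Long waves are penalised by the circular geometry, which gives the term $S^2/4n^2$ in (6). Short waves are held back by grain rotation until $R\asymp n^{4/3}$, and this late start costs them $Jn^{2/3}$. The grain size thus supplies the short-wave cut-off, a role suggested for it in gas-driven fingering by Cheng et al. [3].

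Several observations of Ref. [1] fit this picture. A narrower gap or larger displaced spheres should press the pile harder against the plates and raise $f_2$, and both were seen to favour fingers. The delayed onset was attributed there to a resistance that increases as grains jam. Equation (4) shows that a delay occurs even with constant material properties. The selected wavelength $2\pi R/n_*$ grows as $R^{5/8}$, consistent with the reported drift to lower wave numbers when these are taken per unit length of border. The multilayered region has width $(b-1)R$, which increases when a narrow gap limits $\rho_2$, again as observed. Neither $b$ nor $r_0$ enters $R_c$ or $n_*$.

This comparison is only qualitative. The coefficients $f_i$ and $k_i$ were not measured in Ref. [1], and the patterns had radii of a few tens of grain diameters, whereas (4) and (6)–(8) are asymptotic in $R$. These equations apply only while the disturbance is small, so they do not describe developed fingers or tip splitting. The model also omits elasticity, crystalline order [2] and any dependence of $f$ and $k$ on the in-plane pressure.

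In summary, plate friction and plastic flow suffice to produce round patterns, a continuous crossover and mode selection in grain-grain displacement. Within model (1), the threshold is $f_2=f_1$ whatever the shear strengths. Near it, ripples start to grow at the radius $R_c$, and beyond it the most amplified mode is given by (7). Since $f_i$ and $k_i$ can be measured in separate sliding and shear tests, the threshold and the onset radius can be tested without adjustable parameters.

---

[1] M.S. Couto, M.L. Martins and S.G. Alves, *Granular fingers in Hele-Shaw experiments*, arXiv:cond-mat/0012441.

[2] S.F. Pinto, M.S. Couto, A.P.F. Atman et al., Phys. Rev. Lett. **99**, 068001 (2007).

[3] X. Cheng, L. Xu, A. Patterson, H.M. Jaeger and S.R. Nagel, Nature Phys. **4**, 234 (2008).

[4] B. Sandnes, H.A. Knudsen, K.J. Måløy and E.G. Flekkøy, Phys. Rev. Lett. **99**, 038001 (2007); B. Sandnes et al., Nature Commun. **2**, 288 (2011).

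[5] P.G. Saffman and G.I. Taylor, Proc. R. Soc. A **245**, 312 (1958); L. Paterson, J. Fluid Mech. **113**, 513 (1981).

[6] M. Nagel and F. Gallaire, Phys. Fluids **25**, 124107 (2013).

[7] P. Coussot, J. Fluid Mech. **380**, 363 (1999); T.V. Ball, N.J. Balmforth and A.P. Dufresne, J. Non-Newtonian Fluid Mech. **289**, 104492 (2021); A.P. Dufresne, T.V. Ball and N.J. Balmforth, *ibid.* **312**, 104970 (2023).

[8] R. Sayag and M.G. Worster, J. Fluid Mech. **881**, 739 (2019); T.V. Ball and N.J. Balmforth, J. Fluid Mech. **912**, A23 (2021).

[9] R. Hill, *The Mathematical Theory of Plasticity* (Clarendon Press, Oxford, 1950).

[10] H.-B. Mühlhaus and I. Vardoulakis, Géotechnique **37**, 271 (1987); N.A. Fleck and J.W. Hutchinson, J. Mech. Phys. Solids **41**, 1825 (1993).

[11] E.O. Dias and J.A. Miranda, Phys. Rev. E **88**, 013016 (2013).
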